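# Near-Optimal Versioning for Information Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** The revenue-optimal way to sell information can be a large menu of experiments or a protocol with many rounds, and a posted price can lose an unbounded factor against it. We show that simple mechanisms are nearly optimal once buyers can come back and combine their purchases. The seller observes one of $n$ states. Buyers have arbitrary private decision problems and private signals about the state, under a common prior. The seller may advertise with a public signal and then run any interactive protocol without refunds. A buyer may leave at any time and start again. Let OPT be the optimal revenue when payoffs lie in $[0,1]$, and let $\ell=\log_2(4/\mathrm{OPT})$. We replace the protocol by a *ladder*: a fixed sequence of reports with fixed fees, which the buyer reads until he chooses to stop. We consider two kinds of ladders.

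1. The reports are noiseless. Then at most $n-1$ reports earn $\mathrm{OPT}/O(\log n+\log \ell)$. As a consequence, an advertisement followed by a single price is within a factor $O(n\log(n\ell))$ of optimal, and it can lose a factor $\Omega(n)$.
2. The reports may be noisy. Then $O(\ell)$ reports earn $\mathrm{OPT}/O(\log n)$, whatever the types, actions and payoffs. This is optimal: no class of mechanisms with descriptions of at most $2^{n^{1/5}}$ bits achieves a factor $o(\log n)$.

## 1 Introduction

Information is usually sold in versions. A news site shows a headline and charges for the article. A data vendor offers national figures, then regional figures, then individual records. A flight tracker may announce that a flight is disrupted, charge a little for saying whether it is cancelled, and charge more for the exact delay.

Optimal mechanisms for selling information look quite different. They can offer a separate randomized experiment to each type of buyer, or alternate between disclosures and payments. Because such mechanisms are hard to use, Zheng and Chen (2021) studied a seller who sends a free signal and then posts one price for the remaining information. Their work raises a basic question: *how much revenue does a seller give up by using a simple mechanism?*

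The known general answers are negative. With two states, a posted price can lose a factor linear in the number of actions. With three states and three actions, no menu of bounded size earns a fixed fraction of the optimum (Bergemann et al., 2022).

These results assume that the seller can restrict each buyer to one purchase. Often she cannot. A traveler can query the tracker again from a new account and combine the answers. In this work we allow that, and we show that selling versions in a fixed order is then close to optimal for every decision problem and every distribution of buyers.

### 1.1 Our Results

Our benchmark OPT ranges over all public advertisements followed by all interactive protocols with nonnegative payments. A single posted price guarantees $\mathrm{OPT}/O(\ell)$ by the standard logarithmic bound for monopoly pricing, and no more, even with three states (Example 2.1). The parameter $\ell$ can be as large as a polynomial in the bit length of the instance. Noiseless versions reduce the dependence on $\ell$ exponentially.

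**Theorem 1.1 (Informal).** *An advertisement followed by a ladder of at most $n-1$ noiseless reports earns $\mathrm{OPT}/O(\log n+\log\ell)$.*

Both terms are needed when a protocol is replaced by a noiseless ladder. The theorem also determines the power of Zheng and Chen's mechanisms up to a logarithmic factor.

**Theorem 1.2 (Informal).** *An advertisement followed by a single price earns $\mathrm{OPT}/O(n\log(n\ell))$. On some instances it earns only $O(\mathrm{OPT}/n)$.*

Our main result is that noise removes $\ell$ from the ratio altogether.

**Theorem 1.3 (Informal).** *An advertisement followed by a ladder of $O(\ell)$ reports earns $\mathrm{OPT}/O(\log n)$. Each report has at most $n+1$ outcomes, and each fee is twice the previous one.*

In particular, the ratio is constant for any fixed number of states. The ladder can be written with $\mathrm{poly}(n,\ell)$ bits, and far longer descriptions do not improve the ratio.

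**Theorem 1.4 (Informal).** *Every class of mechanisms with descriptions of at most $2^{n^{1/5}}$ bits loses a factor $\Omega(\log n)$ on some instance with $\ell=O(\log n)$.*

The proof has three steps. First, any protocol induces a hierarchy on the states, according to how much it costs to tell them apart. The ladder sells this hierarchy. Second, we scale all fees by a random factor. The buyer can use that factor as the coin in an imitation of his old strategy, which makes weak signals cheap enough. Third, noisy reports introduce errors, and no error is negligible when the stakes are arbitrary. A fixed-point argument cancels them exactly.

### 1.2 Related Work

Babaioff et al. (2012) introduced interactive protocols for selling information. They showed that several natural classes of mechanisms are separated by factors linear in the number of types. Chen et al. (2020) added budgets. Bergemann et al. (2018) and Cai and Velegkas (2021) studied menus of experiments. Bergemann et al. (2022) proved the gaps quoted above, and Kuwahara et al. (2026) gave conditions under which a posted price is optimal. Buyers in these works take part only once. Versioning goes back to Shapiro and Varian (1998), and gradual sales appear in Hörner and Skrzypacz (2016).

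Combining purchases is the central concern of arbitrage-free data pricing (Li et al., 2012; Deep and Koutris, 2017; Chawla, Deep, Koutris and Teng, 2019). The model closest to ours is that of Wu et al. (2026), in which a decision maker buys a multiset of experiments from a menu. They prove hardness results, give an additive approximation scheme for constantly many types and actions, and analyze a posted price. They leave the extension to interactive protocols with differently informed buyers for future work. Our model covers that case, and Theorem 1.1 also holds in theirs (Remark 3.1).

For ordinary goods, Briest et al. (2010) and Chawla, Teng and Tzamos (2019) proved that item pricing is within a logarithmic factor of the best *buy-many* mechanism. Our results are the counterpart for information, and we use two of their ideas. One is to turn a difference in utilities into revenue by scaling prices. The other is the counting argument behind Theorem 1.4. Their upper bound relies on approximating the price of every product by a sum of item prices. Information has no given items, and the direct analogue fails in two ways. An experiment with bias $\delta$ may cost order $\delta^2$, while imitating it with exact answers costs order $\delta$. Also, an exact answer may be unobtainable at any price.

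We use three further classical ideas. The hierarchy is a single-linkage clustering. That a uniformly random price produces a quadratic payment is familiar from scoring rules (Savage, 1971). The walk in Section 4.2 follows the backtracking search of Feige et al. (1994).

## 2 Model

The seller observes the state $\omega\in\Omega$, where $|\Omega|=n\ge2$. The buyer has a private type $t$ from a finite set. He chooses an action $z$ from a finite set $A_t$ and receives $u_t(\omega,z)\in[0,1]$. The pair $(\omega,t)$ is drawn from an arbitrary common prior $\mu$, so type $t$ has belief $\theta_t=\mu(\cdot\mid t)$.

**Definition 2.1.** A *protocol* is a finite tree with three kinds of internal nodes.

- At a buyer node, the buyer chooses a child.
- At a seller node, a child is drawn with probabilities that depend on $\omega$.
- At a payment node, a nonnegative amount is posted, and the buyer pays it to proceed.

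One run is a *session*. The buyer may leave at any node and may start any number of new sessions. Given $\omega$, the seller's draws in different sessions are independent.

**Definition 2.2.** A *mechanism* consists of a free public signal about $\omega$, called the *advertisement*, and a protocol for each of its finitely many realizations. The advertisement is drawn only once. An *advertising rule* (Zheng and Chen, 2021) is a mechanism in which each protocol is a single price for revealing $\omega$.

**Definition 2.3.** A *ladder* is a protocol with a sequence of tiers. Each tier has a fixed fee and a *report*, which is a signal drawn from a fixed distribution depending only on $\omega$. The buyer pays for and reads the reports in order until he leaves. The ladder is *noiseless* if each report reveals the block of $\omega$ in a partition of $\Omega$, and each partition refines the previous one.

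**Example 2.1.** A flight is on time, delayed or cancelled, and a traveler gets payoff $1$ for guessing which. Type $t\in\{1,\dots,m\}$ has probability $2^t/Z$, where $Z=\sum_t2^t$. He assigns probability $2^{-t-1}$ to each kind of disruption, so he values the state at $2^{-t}$. A single price earns less than $2/Z$. Announcing whether the flight is disrupted and then charging $1/2$ earns $m/(2Z)$. Thus a price without advertising loses a factor $\Omega(m)=\Omega(\ell)$.

**Buyer strategy.** A *plan* is an adaptive, randomized way of taking part in sessions. In every state it ends with probability one and produces an output from a finite set, usually an action. Write $P_i$ for its output distribution in state $i$, $X$ for its total payment, and $\mathbb E_i$ for expectation in state $i$. If all prices in a protocol $M$ are multiplied by $\alpha>0$, the optimal utility of type $t$ is

$$W_t^M(\alpha)=\sup_{\text{plans}}\ \sum_i\theta_t(i)\Big(\sum_zP_i(z)u_t(i,z)-\alpha\,\mathbb E_i[X]\Big).$$

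By truncation, the supremum is the same over *bounded* plans, which use a bounded number of sessions.

The average $W^M=\mathbb E_t W^M_t$ is convex and nonincreasing. Let $q^M(\alpha)$ be minus its left derivative. By the envelope theorem, the revenue at scale $\alpha$ is $\alpha q^M(\alpha)$, with ties among optimal plans and limits of plans broken in the seller's favor. We put $\mathrm{Rev}(M)=q^M(1)$. For $\alpha<\alpha'$,

$$(\alpha'-\alpha)\,q^M(\alpha')\le W^M(\alpha)-W^M(\alpha')\le(\alpha'-\alpha)\,q^M(\alpha).\tag{1}$$

**Mechanism design problem.** OPT is the supremum of expected revenue over all mechanisms. We assume $\mathrm{OPT}>0$ and put $\ell=\log_2(4/\mathrm{OPT})$.

Conditioning on a realization of the advertisement gives another instance of the same model. It therefore suffices to replace one protocol $M$ by a ladder. We do this with an additive loss $3\beta$, where $\beta\in(0,1/8]$ is arbitrary. Theorems 1.1–1.3 follow by taking a mechanism with revenue at least $\mathrm{OPT}/2$, setting $\beta=\mathrm{OPT}/8$, and replacing each of its protocols.

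## 3 Noiseless Ladders

We begin with noiseless reports. The tools developed here are used again in Section 4.

**Theorem 3.1.** *For every protocol $M$ there is a noiseless ladder with at most $n-1$ tiers and revenue at least*

$$\frac{\mathrm{Rev}(M)-3\beta}{O(\log n+\log\log(1/\beta))}.$$

### 3.1 From Utility to Revenue

We first modify $M$. We charge an entry fee $\varphi\in(0,1)$ for every session, and we add the option of buying $\omega$ outright for a total of $2$.

At scales $\alpha\ge1/2$ the new option costs at least $1$, so it adds no utility. As $\varphi\to0$, the effect of the fee on any bounded plan vanishes. By (1), for small $\varphi$ the modified protocol satisfies

$$W^M(1/2)-W^M(1)\ge(R-\beta)/2,\tag{2}$$

where $R$ is the revenue of the original protocol. Until the end of Section 4, $M$ in the proofs of upper bounds denotes the modified protocol.

**Lemma 3.1.** *Let $L$ be a ladder and $0<\alpha_0<\alpha_1$. Suppose that*

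$$\text{(a)}\ \int_0^1W^L(\alpha_0x)\,dx\ge W^M(1/2)-\frac\beta2,\qquad\text{(b)}\ W^L(\alpha_1)\le W^M(1)+\frac\beta2 .$$

*Then at some scale $\alpha\le\alpha_1$, the ladder earns at least $(R-3\beta)/(2+2\ln(\alpha_1/\alpha_0))$.*

*Proof.* Write $W^L(\alpha)-W^L(\alpha_1)=\int_\alpha^{\alpha_1}q^L$ and exchange the order of integration. This gives

$$\int_0^1W^L(\alpha_0x)\,dx-W^L(\alpha_1)=\int_0^{\alpha_0}\alpha q^L(\alpha)\frac{d\alpha}{\alpha_0}+\int_{\alpha_0}^{\alpha_1}\alpha q^L(\alpha)\frac{d\alpha}{\alpha}.\tag{3}$$

By (2), the left side is at least $(R-3\beta)/2$. The right side integrates the revenue against a measure of mass $1+\ln(\alpha_1/\alpha_0)$. ∎

The scale can be chosen at a point where $W^L$ is differentiable, so the guarantee does not depend on tie-breaking. Throughout, we take $\alpha_0=10^{-7}n^{-4}$.

### 3.2 Properties of Protocols

Let $b_k=2^k\beta$ for $k=0,\dots,K$, where $K=\lceil\log_2(2/\beta)\rceil$. A *$k$-test* is a plan in $M$ that never pays more than $b_k$ and outputs "accept" or "reject". Let $\mathcal T_k\subseteq[0,1]^\Omega$ be the set of vectors of acceptance probabilities of $k$-tests. The entry fee bounds the number of sessions, so $\mathcal T_k$ is a polytope.

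Join states $i$ and $j$ if $|a_i-a_j|<1/(2n)$ for all $a\in\mathcal T_k$. Let $\Pi_k$ be the partition of $\Omega$ into connected components. Then $\Pi_{k+1}$ refines $\Pi_k$, and $\Pi_K$ consists of singletons. Moreover:

- if $i,j$ share a block of $\Pi_k$, then $|a_i-a_j|<1/2$ for all $a\in\mathcal T_k$;
- if they do not, then $|a_i-a_j|\ge1/(2n)$ for some $a\in\mathcal T_k$.

The pairs $v=(B,k)$ with $B\in\Pi_k$ are the *nodes* of a forest, ordered by inclusion between consecutive levels. Its $n$ leaves are at level $K$. For $j\notin B$, define

$$\varepsilon_v(j)=\min\{a_j:\ a\in\mathcal T_k,\ a_i\ge1/4\text{ for all }i\in B\}.$$

This is the smallest rate at which a $k$-test for $B$ accepts state $j$. It is at most $1/4$, it does not increase from a node to its child, and it is zero at the leaves.

The next three lemmas are proved in Appendix A.1. The first says that the hierarchy can be learned cheaply.

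**Lemma 3.2.** *For all $k$ and $r$, some plan in $M$ pays at most $n^2rb_k$ and outputs a block of $\Pi_k$ or the symbol $\bot$. In every state, it outputs the true block with probability at least $1-ne^{-r/(8n^2)}$.*

The other two say that no plan learns much more than the hierarchy. Otherwise the buyer could repeat the plan and obtain a test that is too good. We write $H^2(P,Q)=1-\sum_z\sqrt{P(z)Q(z)}$, and TV for total variation distance.

**Lemma 3.3.** *If $i,j$ share a block of $\Pi_k$, then every plan in $M$ satisfies*

$$H^2(P_i,P_j)\le9\,\mathbb E_i[X]/b_k\qquad\text{and}\qquad\mathrm{TV}(P_i,P_j)\le5\sqrt{\mathbb E_i[X]/b_k}.$$

**Lemma 3.4.** *Let $v=(B,k)$, $i\in B$ and $j\notin B$. For a plan in $M$, put $Z_{ij}=\{z:3P_j(z)<\varepsilon_v(j)P_i(z)\}$. Then*

$$P_i(Z_{ij})\le27\,\mathbb E_i[\min(X,b_k)]/b_k .$$

### 3.3 Imitating a Plan

Fix a bounded plan $(P,X)$ in $M$, and put $\pi_i=\beta+\mathbb E_i[X]$. To imitate the plan, the buyer will descend the forest, stop at a node, and draw an action from a distribution attached to that node.

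**Where to stop.** Let $s(k)$ be the last level $s$ with $\Pi_s=\Pi_k$, and define

$$\delta_k(i)=6n\sqrt{\pi_i/b_{s(k)}}+54n\,\mathbb E_i[\min(X,b_k)]/b_k .$$

For a node $v=(B,k)$, let $\tau_v^+$ be the threshold of its parent, with $\tau^+_v=1$ at level $0$. The threshold of $v$ is

$$\tau_v=\min\Big\{\tau_v^+,\ \min_{i\in B}\delta_k(i)\Big\}\ \text{ if }k<K,\qquad\tau_v=0\ \text{ if }k=K.$$

Put $I_v=[\tau_v,\tau_v^+)$. The intervals of the nodes containing a state $i$ partition $[0,1)$. Let $v(x,i)$ be the node whose interval contains $x$, and let $k(x,i)$ be its level. Deep nodes correspond to small $x$, which is when the ladder at scale $\alpha_0x$ is cheap.

**Lemma 3.5.** *Let $S_i=\int_0^1\sqrt{b_{k(x,i)}}\,dx$. Then $S_i\le301n^2\sqrt{\pi_i}$, and*

$$12\int_0^1\alpha_0x\,b_{k(x,i)}\,dx\le\pi_i/2.$$

**What to output.** Define the *capacity* of output $z$ at $v=(B,k)$ by

$$c_v(z)=\min\Big\{\min_{i\in B}P_i(z),\ \min_{j\notin B}\frac{3P_j(z)}{\varepsilon_v(j)}\Big\},$$

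where a term with $\varepsilon_v(j)=0$ is omitted. For numbers $y_v(z)\ge0$, let $Y_v(z)$ be the sum of $y_{v'}(z)$ over $v$ and its ancestors $v'$. Write $Y_j$ for $Y_v$ at the leaf of state $j$. We call $y$ a *labeling* if

$$\sum_zy_v(z)=|I_v|\quad\text{and}\quad Y_v(z)\le2c_v(z)\qquad\text{for all }v,z.$$

On stopping at $v$, the buyer outputs $z$ with probability $y_v(z)/|I_v|$. If $x$ is uniform and he stops at $v(x,j)$ in state $j$, his output has distribution $Y_j$.

The next lemma realizes $P$ in this way. It also realizes perturbations of $P$, which we need in Section 4.

**Lemma 3.6.** *Let $(Q_j)_{j\in\Omega}$ be distributions with $Q_j\le2P_j$. Suppose that $\mathrm{TV}(Q_i,Q_j)\le6\sqrt{\pi_i/b_k}$ whenever $i,j$ share a block of $\Pi_k$. Then some labeling has $Y_j=Q_j$ for all $j$.*

Lemmas 3.5 and 3.6 are proved in Appendix A.2.

### 3.4 The Noiseless Ladder

*Proof of Theorem 3.1.* Put $\Pi_{-1}=\{\Omega\}$. For each level $k$ with $\Pi_k\ne\Pi_{k-1}$, the ladder $L$ has a tier that reveals the block of $\omega$ in $\Pi_k$ for the fee $b_k$. There are at most $n-1$ such levels. We check the two conditions of Lemma 3.1.

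(a) Fix a type and a bounded plan in $M$. By Lemmas 3.3 and 3.6, some labeling has $Y_j=P_j$ for all $j$. At scale $\alpha_0x$, the buyer starts at level $0$ and goes past his current node $v$ exactly when $x<\tau_v$. In state $j$ he stops at $v(x,j)$, having paid at most $2\alpha_0x\,b_{k(x,j)}$, and then acts according to the labeling.

Averaged over $x$, his action has distribution $P_j$. By Lemma 3.5, his average payment is at most $\mathbb E_j[X]/2+\beta/2$. Taking the supremum over plans and averaging over types gives (a).

(b) Let $r=\lceil8n^2\ln(6n^2/\beta)\rceil$ and $\alpha_1=n^2r$. At scale $\alpha_1$, each type has an optimal deterministic plan that uses one session and never pays a fee above $1$. Since the fees grow geometrically, it never pays more than $2$ in total.

Carry out this plan in $M$, replacing each report by the plan of Lemma 3.2, which costs no more than the fee. Stop if the answers are inconsistent or $\bot$ appears. All answers are correct with probability at least $1-\beta/6$, and otherwise the buyer loses at most $3$. This gives (b).

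Finally, $\ln(\alpha_1/\alpha_0)=O(\log n+\log\log(1/\beta))$. ∎

**Remark 3.1.** The proof also applies when $M$ is a menu and the buyer must choose a multiset of experiments before seeing any outcome, as in Wu et al. (2026). Define tests using only such purchases. The plan of Lemma 3.2 is nonadaptive, and Appendix A.1 explains why Lemmas 3.3 and 3.4 still hold. We may assume that $X$ is constant, so $k(x,i)$ does not depend on $i$ and the buyer chooses his last tier in advance. The result is a menu of at most $n-1$ nested partitions with the guarantee of Theorem 3.1.

### 3.5 Advertising with a Single Price

**Corollary 3.1.** *Some advertising rule earns $\mathrm{OPT}/O(n\log(n\ell))$.*

*Proof.* In a noiseless ladder with at most $n-1$ tiers, some tier collects at least a $1/(n-1)$ share of the revenue. Let $p$ be its fee. Add all earlier reports to the advertisement, and charge $p$ for revealing $\omega$. A buyer who found it optimal to pay $p$ after those reports values $\omega$ at no less than $p$, so he still buys. Apply this to each ladder given by Theorem 3.1. ∎

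**Proposition 3.1.**

1. *For every $n$, there is an instance on which every advertising rule earns $O(\mathrm{OPT}/n)$.*
2. *There are two-state instances with arbitrarily large $\ell$ on which every advertisement followed by noiseless ladders earns $O(\mathrm{OPT}/\log\ell)$.*

The proof is in Appendix A.3. By the second part, a ratio that depends only on $n$ requires noise.

## 4 General Ladders

We now allow noisy reports. We first state the limit on all succinct mechanisms and then show that ladders attain it.

### 4.1 Lower Bound for Succinct Mechanisms

**Theorem 4.1.** *Let $n$ be large, and let $\mathcal F$ be any family of at most $2^{1+2^{n^{1/5}}}$ mechanisms for $n$ states. There is an instance with $\mathrm{OPT}\ge n^{-2}$ on which every mechanism in $\mathcal F$ earns $O(\mathrm{OPT}/\log n)$.*

The proof is in Appendix B.3. Appendix B.4 shows that our ladders can be rounded to polynomially many bits. It also shows that the term $\log n$ in Theorem 3.1 is necessary even with real-valued fees.

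### 4.2 Approximation by Noisy Ladders

**Theorem 4.2.** *For every protocol $M$ there is a ladder with revenue at least*

$$\frac{\mathrm{Rev}(M)-3\beta}{18\ln n+50}.$$

*It has at most $\log_2(1/\beta)+3$ tiers. Each report has at most $n+1$ outcomes, and each fee is twice the previous one.*

The term $\log\log(1/\beta)$ arose because the noiseless ladder sells certainty, which may be unavailable in $M$. We now sell only reports that a buyer could produce in $M$. Put $\Lambda=2000n^5$.

**Lemma 4.1.** *There is an $\eta>0$ with $10^8n^5\Lambda\eta\le1$ such that the following holds. For each $k$, some plan $G_k$ in $M$ pays at most $\Lambda b_k$ and outputs a block of $\Pi_k$ or $\bot$. For every node $v=(B,k)$,*

$$G_k(B\mid i)\ge1-\eta\quad(i\in B),\qquad G_k(B\mid j)\le\eta\,\varepsilon_v(j)^2\quad(j\notin B).$$

Let $L$ be the ladder whose tier $k$, for $0\le k\le K$, reports the output of $G_k$ for the fee $b_k$. Any plan in $L$ at scale $\Lambda$ can be carried out in $M$ at no greater cost. Thus condition (b) of Lemma 3.1 holds with $\alpha_1=\Lambda$.

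To prove (a), fix a type and a bounded plan $(P,X)$, and use the notation of Section 3.3.

**The walk.** The buyer can no longer trust a single report, so he searches for his stopping level. Given $x$, he starts at level $0$. At level $k$ he obtains a fresh report from $G_k$. If it is $\bot$, he stays at level $k$. If it is $B$, he puts $v=(B,k)$ and

- stops at $v$ if $x\in I_v$;
- moves to level $k+1$ if $x<\tau_v$;
- moves to level $k-1$ if $x\ge\tau_v^+$.

Let $g_x(v\mid j)$ be the probability that he stops at $v$ in state $j$.

**Lemma 4.2.** *In every state $j$, the walk stops with probability one. The expected sum of $b_k$ over its visits is at most $6b_{k(x,j)}$. For $v\ne v(x,j)$, we have $g_x(v\mid j)=0$ if $v$ contains $j$, and $g_x(v\mid j)\le2\eta\,\varepsilon_v(j)^2$ otherwise. The total probability of these wrong stops is at most $2n\eta$.*

**The error.** Put $e_x(v\mid j)=g_x(v\mid j)-\mathbf 1[v=v(x,j)]$. If $x$ is uniform and the buyer uses the labeling $y$, his output in state $j$ has distribution $Y_j+D_j(y)$, where

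$$D_j(y)(z)=\int_0^1\sum_{v:\,x\in I_v}e_x(v\mid j)\,\frac{y_v(z)}{|I_v|}\,dx .$$

This error is linear in $y$, and $\sum_zD_j(y)(z)=0$. It is small in exactly the two senses that Lemma 3.6 requires.

**Lemma 4.3.** *For every labeling $y$:*

1. *$|D_j(y)(z)|\le P_j(z)$ for all $j$ and $z$;*
2. *$\frac12\|D_i(y)-D_j(y)\|_1\le\sqrt{\pi_i/b_k}$ whenever $i,j$ share a block of $\Pi_k$.*

Lemmas 4.1–4.3 are proved in Appendices B.1 and B.2. We now choose a labeling that cancels its own error.

*Proof of Theorem 4.2.* The set $\mathcal Y$ of labelings is compact and convex. It is nonempty by Lemma 3.6 with $Q=P$. For $y\in\mathcal Y$, define

$$\Phi(y)=\{y'\in\mathcal Y:\ Y'_j=P_j-D_j(y)\text{ for all }j\}.$$

By the first part of Lemma 4.3, each $Q_j=P_j-D_j(y)$ is a distribution with $Q_j\le2P_j$. By the second part and Lemma 3.3, $\mathrm{TV}(Q_i,Q_j)\le6\sqrt{\pi_i/b_k}$ whenever $i,j$ share a block of $\Pi_k$. Hence $\Phi(y)$ is nonempty by Lemma 3.6.

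The values of $\Phi$ are convex and its graph is closed. Kakutani's theorem states that such a correspondence on a nonempty compact convex subset of Euclidean space has a fixed point. So some labeling satisfies

$$Y_j+D_j(y)=P_j\qquad\text{for all }j.$$

At scale $\alpha_0x$, the buyer runs the walk and then uses this labeling. For each visit to level $k$, he opens a new session and reads up to tier $k$, paying at most $2\alpha_0xb_k$.

Averaged over $x$, his action in state $j$ has distribution exactly $P_j$. By Lemmas 4.2 and 3.5, his average payment is at most

$$12\int_0^1\alpha_0x\,b_{k(x,j)}\,dx\le\mathbb E_j[X]/2+\beta/2 .$$

This proves (a). The theorem follows from Lemma 3.1, since $2+2\ln(\Lambda/\alpha_0)\le18\ln n+50$. ∎

## 5 Conclusion and Future Work

When buyers can return, arbitrary interactive protocols improve on a sequence of versions by a factor of at most $O(\log n)$, and this is the best guarantee for any succinct class of mechanisms. Several questions remain.

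- We construct a ladder from a given protocol. We do not give an efficient algorithm for finding a good ladder from the prior and the payoffs. For which decision problems does one exist?
- We assume a common prior, whereas Zheng and Chen also allow mistaken beliefs. If $\theta_t(\omega)$ is always within a factor $\kappa$ of $\mu(\omega\mid t)$, then true and perceived payments differ by at most that factor. Our guarantees then hold with an extra loss of $\kappa^2$. Can advertising reduce this loss?
- Our proofs use unlimited independent sessions and nonnegative payments. It would be interesting to treat costly re-entry or refunds.

## A Noiseless Ladders

### A.1 Proofs of Lemmas 3.2–3.4

*Proof of Lemma 3.2.* For each pair $i,j$ in different blocks, run $r$ times a $k$-test with $|a_i-a_j|\ge1/(2n)$. The winner of the pair is the state whose acceptance probability is closer to the observed frequency, with ties broken arbitrarily.

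Output the block of a state that wins all its pairs, or $\bot$ if there is none. Two such states cannot lie in different blocks. By Hoeffding's inequality, the true state loses a given pair with probability at most $e^{-r/(8n^2)}$. A union bound finishes the proof. ∎

The next two proofs use *capped repetition*. Run $N$ independent copies of the plan, but leave and reject as soon as a payment would take the total above $b_k$. This gives a $k$-test. The cap is hit only if $\sum_{h=1}^N\min(X_h,b_k)\ge b_k$. By Markov's inequality, this has probability at most

$$\rho=N\,\mathbb E_i[\min(X,b_k)]/b_k$$

in state $i$.

*Proof of Lemma 3.3.* Assume $H^2=H^2(P_i,P_j)>0$, and let $N=\lceil2/H^2\rceil\le3/H^2$. The $N$-fold products have total variation distance at least $1-(1-H^2)^N\ge1-e^{-2}$. Use capped repetition, and accept on an event that attains this distance. Then

$$1/2>a_i-a_j\ge1-e^{-2}-\rho .$$

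So $\rho>1/3$, which gives $H^2\le9\,\mathbb E_i[X]/b_k$. The second claim follows from $\mathrm{TV}^2\le2H^2$. ∎

*Proof of Lemma 3.4.* Assume $p=P_i(Z_{ij})>0$, and let $N=\lceil2/p\rceil\le3/p$. Use capped repetition, and accept if some output lies in $Z_{ij}$. Then

$$a_j\le NP_j(Z_{ij})<Np\,\varepsilon_v(j)/3\le\varepsilon_v(j).$$

By the definition of $\varepsilon_v(j)$, some state of $B$ is accepted with probability below $1/4$. Since $i$ lies in the same block, $a_i<3/4$. But $a_i\ge1-e^{-2}-\rho$. So $\rho>1/9$, which gives the claim. ∎

In the setting of Remark 3.1, $X$ is constant. If $NX\le b_k$, the repetition is nonadaptive and no cap is needed. Otherwise $\rho\ge1$, so both lower bounds on $\rho$ hold trivially.

### A.2 Proofs of Lemmas 3.5 and 3.6

*Proof of Lemma 3.5.* The set of $x$ with $k(x,i)=k+1$ has measure at most $\delta_k(i)$. Therefore

$$S_i\le\sqrt\beta+\sum_{k<K}\sqrt{b_{k+1}}\,\delta_k(i).$$

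The function $s(k)$ takes at most $n$ values. Summing geometric series gives

$$\sum_{k<K}\sqrt{b_{k+1}/b_{s(k)}}\le5n,\qquad\sum_{k<K}\sqrt{b_{k+1}}\,\frac{\min(X,b_k)}{b_k}\le10\sqrt X .$$

By Jensen's inequality, $S_i\le(1+30n^2+540n)\sqrt{\pi_i}\le301n^2\sqrt{\pi_i}$.

Since $k(x,i)$ is nonincreasing in $x$, we have $x\sqrt{b_{k(x,i)}}\le S_i$. Hence $\int_0^1x\,b_{k(x,i)}\,dx\le S_i^2$. The second claim follows because $12\cdot301^2\cdot10^{-7}<1/2$. ∎

*Proof of Lemma 3.6.* For $v=(B,k)$, put

$$d_v(z)=\min\{2c_v(z),\ \min_{i\in B}Q_i(z)\}.$$

Both $c_v$ and $d_v$ are nondecreasing from parent to child. Indeed, when a state $j$ leaves the block, its term $P_j(z)$ is replaced by the larger term $3P_j(z)/\varepsilon_v(j)$ or omitted, and the other terms do not decrease. At the leaf of $j$ we have $c_v=P_j$, so $d_v=Q_j$.

Let $k<K$ and $i\in B$. If $z$ lies in none of the sets $Z_{ij}$ with $j\notin B$, then $c_v(z)=\min_{j\in B}P_j(z)$. In that case $d_v(z)=\min_{j\in B}Q_j(z)$. Therefore

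$$1-\sum_zd_v(z)\le\sum_{j\in B}\mathrm{TV}(Q_i,Q_j)+\sum_{j\notin B}Q_i(Z_{ij})\le\delta_k(i).$$

The last step uses the hypothesis at level $s(k)$, the bound $Q_i\le2P_i$, and Lemma 3.4. Together with monotonicity, this gives $\sum_zd_v(z)\ge1-\tau_v$ at every node.

Now construct $Y_v\le d_v$ level by level, with total mass $1-\tau_v$. The parent's vector, taken to be zero at level $0$, is at most $d_v$ and has mass $1-\tau_v^+$. So it can be increased to such a $Y_v$. Let $y_v$ be the increment. At the leaf of $j$, the vector $Y_j\le Q_j$ has mass one, so $Y_j=Q_j$. ∎

### A.3 Proof of Proposition 3.1

In all our lower bounds, the states are $0,\dots,n-1$. State $0$ has probability $1/2$, the other states are equally likely, and types are independent of the state. Each buyer can abstain for payoff $0$ or *bet*. A bet pays a positive *stake* in state $0$ and nothing positive elsewhere. We state payoffs before rescaling them into $[0,1]$, which does not affect ratios.

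**Claim A.1.** *Suppose the stake is $2^h$ with probability $2^{-h}$, for $h=1,\dots,m$, and the remaining buyers have zero payoffs. Then every advertising rule earns at most $1$.*

*Proof.* Suppose the advertisement leaves probability $\lambda$ on state $0$. A buyer with stake $2^h$ then values the state at no more than $\lambda2^h$. So any price earns at most $2\lambda$, and $\mathbb E[\lambda]=1/2$. ∎

For $S\subseteq\{1,\dots,n-1\}$, let *type $(S,w)$* have a bet that pays $w$ in state $0$, pays $-nw$ on $S$, and pays $0$ elsewhere.

**Claim A.2.** *Consider a menu of exact questions "is $\omega\in S'$?" with $0\notin S'$. Suppose it offers $S$ at price $w/8$, and every cover of $S$ by other questions costs at least $w/8$. Then type $(S,w)$ pays at least $w/16$ in expectation.*

*Proof.* Buying $S$ gives positive utility, so an optimal deterministic plan bets in state $0$. Suppose the questions it buys in state $0$ miss some $j\in S$. Then states $0$ and $j$ give the same answers, and betting on those answers yields at most $w/2-nw/(2(n-1))<0$. So the questions cover $S$, and the plan pays at least $w/8$ in state $0$. ∎

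For the first part, give type $(\{h\},2^h)$ probability $2^{-h}$, for $h=1,\dots,n-1$. Offer the question $\{h\}$ at price $2^h/8$. By Claim A.2, this earns at least $(n-1)/16$. Now apply Claim A.1.

For the second part, take $n=2$. Type $h\in\{1,\dots,m\}$ has probability $2^{-h}$. His bet pays $2^h$ in state $0$ and $-2^h2^{2^h}$ in state $1$. For the price $1/16$, sell a test that always passes in state $0$ and passes with probability $1/2$ in state $1$.

Betting after $T$ passes yields $2^{h-1}(1-2^{2^h-T})$. With $T=2^h+1$ this equals $2^h/4$, which exceeds the cost. For $T\le2^h$ it is not positive. So type $h$ buys more than $2^h$ tests in state $0$, and the revenue is at least $m/32$.

With two states, a noiseless ladder is a single price, so Claim A.1 gives a gap of $m/32$. After rescaling, $\ell=\Theta(2^m)$. ∎

## B General Ladders

### B.1 Proofs of Lemmas 4.1 and 4.2

*Proof of Lemma 4.1.* Let $r=1000n^3$ and $\eta=3nr^2e^{-r/(8n^2)}$. Then

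$$10^8n^5\Lambda\eta=6\cdot10^{17}n^{17}e^{-125n}\le1.$$

Run the plan of Lemma 3.2. If it returns a block $B$, put $v=(B,k)$. For each $j\notin B$, run a test attaining $\varepsilon_v(j)$ in two batches of $r$ repetitions. Output $B$ if every batch contains an acceptance. In all other cases output $\bot$. The cost is at most $2n^2rb_k=\Lambda b_k$.

In a state of $B$, the failure probability is at most $ne^{-r/(8n^2)}+2n(3/4)^r\le\eta$. In a state $j\notin B$, the plan outputs $B$ with probability at most $ne^{-r/(8n^2)}(r\varepsilon_v(j))^2\le\eta\,\varepsilon_v(j)^2$. ∎

*Proof of Lemma 4.2.* Let $k^*=k(x,j)$. A correct report moves the walk one step toward $k^*$, or stops it if it is at $k^*$. Consider the process that equals $4^{|k-k^*|}$ while the walk is at level $k$, and $0$ after it stops. In each step, its conditional expectation is multiplied by at most $(1-\eta)/4+4\eta\le1/2$.

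So the walk stops with probability one. By the maximal inequality for nonnegative supermartingales, its distance from $k^*$ ever increases by $h$ with probability at most $4^{-h}$.

It follows that each visit to a level is the last one with probability at least $\frac34(1-\eta)\ge\frac12$. A level $k>k^*$ can be reached only through $k^*$. Hence the expected number of visits to level $k$ is at most $2\cdot4^{-\max(k-k^*,0)}$. Summing $b_k$ against these bounds gives $6b_{k^*}$.

The walk can stop only at nodes with $x\in I_v$. There are at most $n$ of these, and $v(x,j)$ is the only one containing $j$. For any other such node $v=(B,k)$, Lemma 4.1 gives $g_x(v\mid j)\le2G_k(B\mid j)\le2\eta\,\varepsilon_v(j)^2$. ∎

### B.2 Proof of Lemma 4.3

*Part 1.* The negative terms of $D_j(y)(z)$ come from nodes containing $j$. By Lemma 4.2, their total size is at most $2n\eta\,Y_j(z)\le4n\eta P_j(z)$.

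The positive terms sum to at most $2\eta\sum_v\varepsilon_v(j)^2y_v(z)$, where $v$ ranges over nodes not containing $j$. When $y_v(z)>0$, the capacity constraint gives

$$\varepsilon_v(j)\le\min\{1,\ 6P_j(z)/Y_v(z)\}.$$

Along a path from level $0$ to a leaf, the numbers $y_v(z)$ are the increments of $Y_v(z)$. So the nodes of one path contribute at most

$$\int_0^\infty\min\{1,\ (6P_j(z)/\sigma)^2\}\,d\sigma=12P_j(z)$$

to the sum. The $n$ paths cover all nodes, so the positive terms total at most $24n\eta P_j(z)$. Since $24n\eta\le1$, Part 1 follows.

*Part 2.* For each $x$, the labeling is a Markov kernel from nodes to outputs, and such kernels contract the $\ell_1$ norm. It therefore suffices to bound the integral over $x$ of

$$\Delta_x=\tfrac12\|e_x(\cdot\mid i)-e_x(\cdot\mid j)\|_1 .$$

Put $k^*=k(x,i)$. We claim that

$$\Delta_x\le30\sqrt{n\eta\Lambda}\,\sqrt{b_{k^*}/b_k}.\tag{4}$$

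If $k^*>k$, then Lemma 4.2 gives $\Delta_x\le4n\eta$, which implies (4).

If $k^*\le k$, then $v(x,i)=v(x,j)$. Call this node $v^*$, and abbreviate $g=g_x(\cdot\mid i)$ and $g'=g_x(\cdot\mid j)$. Then $\Delta_x=\mathrm{TV}(g,g')$.

The walk is itself a plan in $M$, because each report is produced by the plan $G_k$ of its level. Its expected payment in state $i$ is at most $6\Lambda b_{k^*}$. So Lemma 3.3 gives $H^2(g,g')\le54\Lambda b_{k^*}/b_k$. Both $g$ and $g'$ put mass at most $2n\eta$ outside $v^*$. By Cauchy–Schwarz,

$$\Delta_x\le\sum_{v\ne v^*}\big|\sqrt{g(v)}-\sqrt{g'(v)}\big|\big(\sqrt{g(v)}+\sqrt{g'(v)}\big)\le\sqrt{2H^2(g,g')}\,\sqrt{8n\eta}.$$

This proves (4).

Integrating (4) and using Lemmas 3.5 and 4.1,

$$\int_0^1\Delta_x\,dx\le\frac{30\sqrt{n\eta\Lambda}\,S_i}{\sqrt{b_k}}\le9030\sqrt{n^5\Lambda\eta}\,\sqrt{\pi_i/b_k}\le\sqrt{\pi_i/b_k}.\qquad∎$$

### B.3 Proof of Theorem 4.1

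We use the setting of Appendix A.3. Choose a prime $p$ between $\sqrt{n-1}/2$ and $\sqrt{n-1}$. Let $m$ be the largest power of two that is at most $\sqrt p$. Identify $p^2$ of the nonzero states with $\mathbb F_p^2$.

Let $\mathcal S$ consist of the graphs of the $N=p^m$ polynomials of degree less than $m$. Each has $p$ points, and any two share fewer than $m$ points. So covering one of them by others takes at least $m$ sets.

For each $S\in\mathcal S$, independently draw $w_S\in\{1,2,4,\dots,m\}$ with $\Pr[w_S\ge2^h]=2^{-h}$. The buyer's type is uniform among the $N$ types $(S,w_S)$. Payoffs will be rescaled by the fixed factor $1/(2nm)$.

Offer each question $S$ at price $w_S/8$. By Claim A.2, this earns at least $\frac1{16N}\sum_Sw_S$. Also, $\mathbb E[w_S]=1+\frac12\log_2m$.

Now fix a mechanism in $\mathcal F$ and a set $S$. Let $W(\alpha)\in[0,1/2]$ be the utility of type $(S,1)$ at scale $\alpha$, averaged over the advertisement. Let $q$ be minus its left derivative. Type $(S,w)$ has utility $wW(\alpha/w)$, so he pays $q(1/w)$. By (1),

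$$\mathbb E[q(1/w_S)]\le\sum_h2^{-h}q(2^{-h})\le2\sum_h\big(W(2^{-h-1})-W(2^{-h})\big)\le1 .$$

The payments of the $N$ types are independent and lie in $[0,m]$. By Hoeffding's inequality, the mechanism earns more than $2$ with probability at most $e^{-2N/m^2}$. The same bound applies to the event $\frac1N\sum_Sw_S<\frac12\log_2m$.

For large $n$, we have $N/m^2\ge1+2^{n^{1/5}}$. By a union bound, there is a choice of stakes for which $\mathrm{OPT}\ge(\log_2m)/32$ and every mechanism in $\mathcal F$ earns at most $2$. Since $m=\Theta(n^{1/4})$, rescaling gives the theorem. ∎

### B.4 Rounding the Ladders

Suppose two ladders satisfy $|W^L(\alpha)-W^{L'}(\alpha)|\le\gamma$ for $\alpha\in\{1/2,1\}$. By (1), the revenue of $L'$ with its fees halved is

$$\tfrac12q^{L'}(1/2)\ge W^{L'}(1/2)-W^{L'}(1)\ge\tfrac12\mathrm{Rev}(L)-2\gamma.\tag{5}$$

**Noiseless ladders.** After merging uninformative tiers, a noiseless ladder has at most $n-1$ tiers. Cap its fees at $2$ and round them to multiples of $n^{-4}$. This gives $\gamma\le n^{-3}$. The rounded ladders with halved fees form a family of size $2^{\mathrm{poly}(n)}$.

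Apply Theorem 4.1 to this family. By (5), every noiseless ladder earns $O(\mathrm{OPT}/\log n)$ on the resulting instance. The menu in Appendix B.3 uses no advertisement, so the term $\log n$ in Theorem 3.1 is necessary.

**Noisy ladders.** Revenue never exceeds $1$, so the scales below $\beta\alpha_0$ contribute at most $\beta$ to (3). At the cost of a further $O(\beta)$ in the numerator of Theorem 4.2, we may therefore assume that all fees lie between $f=\beta^2\alpha_0$ and $4\Lambda$.

At scales $1/2$ and $1$, a plan that does no worse than leaving buys at most $2/f$ reports in expectation. Cutting it off after $T$ reports loses at most $2/(fT)$. Round each fee up by at most $\xi$, and change each report distribution by at most $\xi$ in total variation. By coupling, the utility of a plan with at most $T$ reports changes by $O(T^2\Lambda\xi)$.

We thus obtain $\gamma\le\beta/n$ with $T$ and $1/\xi$ polynomial in $n/\beta$. By (5), a ladder described by $\mathrm{poly}(n,\log(1/\beta))$ bits earns $(\mathrm{Rev}(M)-O(\beta))/O(\log n)$.
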